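\documentclass[twoside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\rad}{{\rm rad\,}}
\newcommand{\eps}{\varepsilon}

\title[Short Proofs on the Radical of a Bidual]{Short Proofs on the Radical of the Bidual of a Beurling Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of three theorems of White: the bidual of a Beurling algebra on $\Z$ always has a non-zero radical; every index of nilpotency occurs in $\rad(\ell^{\,1}(\oplus_{i=1}^\infty\Z)'')$; and, for a suitable weight $\omega$, some element of $\rad(\ell^{\,1}(\Z,\omega)'')$ is not nilpotent. In the third theorem we are able to take $\omega=1$. In particular the square of $\rad(\ell^{\,1}(\Z)'')$ is non-zero, which answers a question of White.
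\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $\omega$ be a weight on a discrete group $G$, and give the bidual of $\ell^{\,1}(G,\omega)$ the first Arens product $\Box$. In \cite{W1} White proved three theorems about the Jacobson radical of this algebra, thereby answering two questions of Dales and Lau \cite{DL}. We shall reprove all three, using only the basic facts listed in Section 2, and we shall strengthen the third.

The subject starts from an observation of Civin and Yood \cite{CY}: subtracting one invariant mean on $G$ from another gives a radical element of $\ell^{\,1}(G)''$. Dales and Lau carried this idea over to certain weights \cite[Theorem 8.27]{DL}, and asked whether there is any weight on $\Z$ for which the radical vanishes \cite[Chapter 14, Question 6]{DL}. White showed that there is none \cite[Theorem 1.1]{W1}.

\begin{theorem}\label{A}
For every weight $\omega$ on $\Z$, the algebra $\ell^{\,1}(\Z,\omega)''$ has a non-zero radical.
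\end{theorem}

White averages over nested intervals, and most of his proof is an inductive construction of a functional which separates two limits of the averages. In Section 3 we average over disjoint intervals, so that the limits are visibly independent. Placing invariant means on disjoint sets is a classical device in the unweighted theory; see Chou \cite{C}.

A difference of invariant means has square zero, and Dales and Lau also asked whether the same is true of the whole radical in the bidual of a group algebra \cite[Chapter 14, Question 3]{DL}. The main theorem of \cite{W1}, which is Theorem 1.2 there, gives a strong negative answer.

\begin{theorem}\label{B}
Every index of nilpotency is attained by an element of $\rad(\ell^{\,1}(\oplus_{i=1}^\infty\Z)'')$.
\end{theorem}

The original proof builds a tower of nilpotent ideals, together with a recursively defined element of each. In Section 4 we keep White's elements $\sigma_1,\sigma_2,\ldots$, one for each coordinate, and his test function, but we need neither the ideals nor the recursion. A product in which some $\sigma_j$ appears twice is zero, and it follows that the plain sum $\sigma_1+\cdots+\sigma_n$ has index $n+1$. The closest later work is \cite{W2}, where White multiplies invariant functionals carried by distinct direct factors, and obtains nilpotent radical elements of arbitrarily large index for amenable branch groups. The idea of using such products is his. What we add is a criterion, Proposition \ref{crit}, which involves neither invariance nor subgroups, and which therefore applies to $\Z$ itself.

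White's third result \cite[Theorem 1.3]{W1} is that $\rad(\ell^{\,1}(\Z,\omega)'')$ has a non-nilpotent element for some weight $\omega$. His weight comes from an infinite generating set of $\Z$, and the proof rests on a series of word-length estimates. In Section 5 we show that the trivial weight will do.

\begin{theorem}\label{C}
The radical of $\ell^{\,1}(\Z)''$ contains a non-nilpotent element, as well as nilpotent elements of every index.
\end{theorem}
\noindent
Whether this radical has zero square was left open in \cite[Section 6]{W1} and again in \cite[Section 1]{W2}. To our knowledge Theorem \ref{C} is new.

\section{Background and Notation}
\noindent
We write $\N=\{1,2,\ldots\}$ and $\Z^+=\N\cup\{0\}$. The group $\oplus_{i=1}^\infty\Z$ consists of the finitely supported integer sequences.

A \textit{weight} on a group $G$ is a submultiplicative function $\omega\colon G\to[1,\infty)$ taking the value $1$ at the identity. The \textit{Beurling algebra} $\ell^{\,1}(G,\omega)$ is the convolution algebra of functions $f\colon G\to\C$ with $\Vert f\Vert=\sum_s|f(s)|\omega(s)<\infty$, and $\delta_s$ is the point mass at $s$. The dual space consists of the functions $\lambda$ for which $\lambda/\omega$ is bounded, with the pairing $\langle f,\lambda\rangle=\sum_s f(s)\lambda(s)$.

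Let $B$ be a unital Banach algebra. An element $b\in B$ is \textit{nilpotent of index $n$} if $b^n=0\neq b^{n-1}$; thus $0$ has index $1$. The radical $\rad(B)$ is a closed ideal, and it consists of those $b$ for which $cb$ is quasi-nilpotent for all $c\in B$ (see \cite[Section 1.5]{D}). In particular,
\begin{equation}\label{rad}
bcb=0\ \ (c\in B)\qquad\Longrightarrow\qquad b\in\rad(B).
\end{equation}

Let $A$ be a unital Banach algebra. Then $(A'',\Box)$ is a Banach algebra which contains $A$ as a subalgebra and has the same identity. The maps
$$\Phi\mapsto\Phi\Box\Psi\quad(\Psi\in A'')\qquad\text{and}\qquad\Phi\mapsto a\Box\Phi\quad(a\in A)$$
are weak-* continuous on $A''$ (see \cite[Section 2.6]{D}). Since $A$ is weak-* dense in $A''$, it follows that a central element of $A$ is central in $A''$.

We fix a free ultrafilter $\U$ on $\N$. Each bounded sequence $(a_k)$ in $A$ has a weak-* limit $\lim_{k\to\U}a_k$ in $A''$, of norm at most $\limsup_k\Vert a_k\Vert$. If $\Psi_i=\lim_{k\to\U}a_{i,k}$ for $i=1,\ldots,r$, then the continuity properties above give
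\begin{equation}\label{iter}
\Psi_1\Box\cdots\Box\Psi_r=\lim_{k_1\to\U}\cdots\lim_{k_r\to\U}a_{1,k_1}\cdots a_{r,k_r}.
\end{equation}

\section{Semisimplicity of $\ell^{\,1}(\Z,\omega)''$}
\noindent
Fix a weight $\omega$ on $\Z$, and set $A=\ell^{\,1}(\Z,\omega)$. By submultiplicativity,
$$\rho:=\inf_{n\in\N}\omega(n)^{1/n}=\lim_{n\to\infty}\omega(n)^{1/n}\geq1.$$
Hence $\rho^n\leq\omega(n)$ for all $n\in\Z$, and so $\chi\colon n\mapsto\rho^n$ belongs to $A'$. Put $e_n=\rho^{-n}\delta_n$ and $\gamma_n=\Vert e_n\Vert$. Then $e_m*e_n=e_{m+n}$, $\langle e_n,\chi\rangle=1$ and $\gamma_n\geq1$, and $\gamma_n^{1/n}\to1$ as $n\to\infty$.

The growth observation in the next proof is also the starting point of \cite[Lemma 3.2]{W1}.

\begin{lemma}\label{folner}
There are non-negative unit vectors $x_1,x_2,\ldots\in A$, with pairwise disjoint supports, such that $\Vert e_1*x_k-x_k\Vert\to0$.
\end{lemma}

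\begin{proof}
Fix $p\in\Z^+$. For $q>p$, set $f_q=e_p+\cdots+e_{q-1}$ and $S_q=\Vert f_q\Vert=\gamma_p+\cdots+\gamma_{q-1}$. Then $S_q\to\infty$, but more slowly than any exponential, because $\gamma_n^{1/n}\to1$. So there is no $\eps>0$ such that $S_{q+1}\geq(1+\eps)S_q$ for all large $q$. As $S_{q+1}=S_q+\gamma_q$, this gives
$$\liminf_{q\to\infty}\frac{\Vert e_1*f_q-f_q\Vert}{\Vert f_q\Vert}=\liminf_{q\to\infty}\frac{\gamma_p+\gamma_q}{S_q}=0.$$
Now choose the vectors in turn. At stage $k$, take $p$ beyond the supports already used, and let $x_k=f_q/\Vert f_q\Vert$, where $q$ makes the above ratio less than $1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $i=0,1$, set $M_i=\lim_{k\to\U}x_{2k+i}$, and let $\lambda_i\in A'$ be equal to $\omega$ on the supports of the vectors $x_{2k+i}$ $(k\in\N)$ and zero elsewhere. Then $\langle M_i,\lambda_j\rangle$ is $1$ if $i=j$ and $0$ otherwise, so $M_0$ and $M_1$ are linearly independent. Their span therefore contains some $\Lambda\neq0$ with $\langle\Lambda,\chi\rangle=0$.

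By Lemma \ref{folner} we have $e_1\Box\Lambda=\Lambda$, and so $e_n\Box\Lambda=\Lambda$ for all $n\in\Z$. Thus
$$\Psi\Box\Lambda=\langle\Psi,\chi\rangle\Lambda$$
when $\Psi=e_n$, and hence for all $\Psi\in A''$, by linearity and weak-* continuity. It follows that $\Lambda\Box\Psi\Box\Lambda=\langle\Psi,\chi\rangle\langle\Lambda,\chi\rangle\Lambda=0$ for all $\Psi\in A''$, and $\Lambda\in\rad(A'')$ by \eqref{rad}.
\end{proof}

\section{The Radical of $\ell^{\,1}(\oplus_{i=1}^\infty\Z)''$}
\noindent
Theorems \ref{B} and \ref{C} both come from the following criterion. The use of commutativity in its first step is borrowed from \cite[Proposition 5.1]{W1}.

\begin{proposition}\label{crit}
Let $A$ be a commutative, unital Banach algebra, let $h\in A'$, and let $(x_{j,k})_{j,k\in\N}$ be a bounded family in $A$ such that:
\begin{enumerate}
\item[{\rm (i)}] $\lim_{k\to\infty}\limsup_{l\to\infty}\Vert x_{j,k}x_{j,l}\Vert=0$ for each $j\in\N$;
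\item[{\rm (ii)}] $\langle x_{j_1,k_1}\cdots x_{j_r,k_r},h\rangle=1$ whenever $j_1,\ldots,j_r\in\N$ are distinct and $k_1,\ldots,k_r\in\N$.
\end{enumerate}
Then $\rad(A'')$ contains nilpotent elements of every index, and also a non-nilpotent element.
\end{proposition}

\begin{proof}
Set $\sigma_j=\lim_{k\to\U}x_{j,k}$. For $\Psi\in A''$ we have
$$\Vert x_{j,k}\Box\Psi\Box\sigma_j\Vert=\Vert\Psi\Box x_{j,k}\Box\sigma_j\Vert\leq\Vert\Psi\Vert\limsup_{l\to\infty}\Vert x_{j,k}x_{j,l}\Vert.$$
Letting $k\to\U$ and using (i), we obtain $\sigma_j\Box\Psi\Box\sigma_j=0$. Hence $\sigma_j\in\rad(A'')$ by \eqref{rad}, and moreover
\begin{equation}\label{repeat}
\sigma_{j_1}\Box\cdots\Box\sigma_{j_r}=0\quad\text{if two of $j_1,\ldots,j_r$ are equal.}
\end{equation}
On the other hand, by (ii) and \eqref{iter},
\begin{equation}\label{distinct}
\langle\sigma_{j_1}\Box\cdots\Box\sigma_{j_r},h\rangle=1\quad\text{if $j_1,\ldots,j_r$ are distinct.}
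\end{equation}

Let $\Lambda_n=\sigma_1+\cdots+\sigma_n\in\rad(A'')$. Expanding the powers and applying \eqref{repeat} and \eqref{distinct}, we find that
$$\Lambda_n^{\Box(n+1)}=0\qquad\text{and}\qquad\langle\Lambda_n^{\Box n},h\rangle=n!\,.$$
So $\Lambda_n$ is nilpotent of index $n+1$.

Finally, $\Lambda=\sum_{j=1}^\infty2^{-j}\sigma_j$ converges absolutely and lies in the closed ideal $\rad(A'')$. For every $r\in\N$, the same expansion gives
$$\langle\Lambda^{\Box r},h\rangle=\sum_{j_1,\ldots,j_r\ \mathrm{distinct}}2^{-(j_1+\cdots+j_r)}>0,$$
so $\Lambda$ is not nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\delta^{(j)}_i$ be the point mass at the sequence whose $j^{\rm th}$ entry is $i$ and whose other entries are zero. As in \cite[Section 4]{W1}, set
$$x_{j,k}=\frac1k\sum_{i=1}^k\left(\delta^{(j)}_i-\delta^{(j)}_{-i}\right)\quad(j,k\in\N),$$
and let $h$ be the indicator function of the set of sequences with no negative entry. We have $\Vert x_{j,k}\Vert=2$, and we check the two conditions of Proposition \ref{crit}.

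(i) Shifting an interval of integers by $2i$ alters its indicator function in at most $4i$ places. Hence $\Vert(\delta^{(j)}_i-\delta^{(j)}_{-i})*x_{j,l}\Vert\leq8i/l$, and so $\Vert x_{j,k}*x_{j,l}\Vert\leq8k/l$, which tends to $0$ as $l\to\infty$.

(ii) Multiply out $x_{j_1,k_1}*\cdots*x_{j_r,k_r}$. Since the factors involve different coordinates, $h$ picks out exactly those terms in which a positive subscript is chosen from every factor. There are $k_1\cdots k_r$ such terms, each with coefficient $1/(k_1\cdots k_r)$.
\end{proof}

\section{The Radical of $\ell^{\,1}(\Z)''$ is Not Nilpotent}
\noindent
In $\Z$ the role of the coordinates will be played by disjoint sets of digits. We use the factorial base, in which each $s\in\Z^+$ has a unique finite expansion
$$s=\sum_{i\geq1}d_i(s)\,i!\,,\qquad d_i(s)\in\{0,1,\ldots,i\}.$$
For $i\geq2$, define elements of $\ell^{\,1}(\Z)$ by
$$u_i=\frac1{i+1}\sum_{d=0}^i\delta_{d\cdot i!}\qquad\text{and}\qquad v_i=\delta_{i!}-\delta_{2\cdot i!}.$$
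Then $\Vert u_i\Vert=1$ and $\Vert v_i\Vert=2$, whereas the product of the two telescopes:
\begin{equation}\label{tel}
\Vert v_i*u_i\Vert=\frac{\Vert\delta_{i!}-\delta_{(i+2)\cdot i!}\Vert}{i+1}=\frac2{i+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
Partition $\{2,3,\ldots\}$ into infinite sets $P_1,P_2,\ldots$. Given $j,k\in\N$, let $m$ be the $k^{\rm th}$ smallest element of $P_j$, and set
$$x_{j,k}=v_m*\prod_{i\in P_j,\ i<m}u_i,$$
where the product is a convolution product, equal to $\delta_0$ if it is empty. Let $h$ be the indicator function of the set of $s\in\Z^+$ with the following property: for every $j$, the last non-zero digit among $d_i(s)$ $(i\in P_j)$, if there is one, is equal to $1$. We have $\Vert x_{j,k}\Vert\leq2$, and again we check the conditions of Proposition \ref{crit}.

(i) Let $l>k$, and let $m$ be as above. Then $v_m$ is a factor of $x_{j,k}$, and $u_m$ is a factor of $x_{j,l}$. One of the remaining factors of $x_{j,k}*x_{j,l}$ has norm $2$, and the others have norm $1$. By \eqref{tel},
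$$\Vert x_{j,k}*x_{j,l}\Vert\leq\frac4{m+1}\leq\frac4k.$$

(ii) Let $j_1,\ldots,j_r$ be distinct, and let $m_t$ be the $k_t^{\rm th}$ smallest element of $P_{j_t}$. Let $F$ be the union of the disjoint sets $\{i\in P_{j_t}:i<m_t\}$, and put $\mu=\prod_{i\in F}u_i$. Then
$$x_{j_1,k_1}*\cdots*x_{j_r,k_r}=\sum_{c\in\{1,2\}^r}(-1)^{c_1+\cdots+c_r-r}\,\delta_{c_1\cdot m_1!+\cdots+c_r\cdot m_r!}*\mu.$$
No digit position is used twice, so no carrying occurs. Thus, up to its sign, the term indexed by $c$ is a probability measure carried by integers which have the digit $c_t$ in position $m_t$ for each $t$, and whose other non-zero digits all have positions in $F$. For such an integer, the last non-zero digit in $P_{j_t}$ is $c_t$, and the digits in every other $P_j$ vanish. So $h$ equals $1$ there if $c=(1,\ldots,1)$, and $0$ otherwise. The term with $c=(1,\ldots,1)$ has a positive sign, and hence the sum takes the value $1$ at $h$.
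\end{proof}

\textit{Remark.} These elements $x_{j,k}$ are supported on $\Z^+$. The proof therefore applies unchanged to any weight which equals $1$ on $\Z^+$, such as the unbounded weight $\omega(n)=2^{\max\{-n,0\}}$.
\medskip

\textit{Remark.} The proof of Proposition \ref{crit} does not need $A$ to be commutative, only that the elements $x_{j,k}$ be central. Hence Theorem \ref{C} holds with $\Z$ replaced by any group which has a central element of infinite order: identify $\Z$ with the subgroup generated by that element, and extend $h$ by zero. In particular, the construction in this section gives a second proof of Theorem \ref{B}.

\section{Open Problems}
\noindent
White asked whether $\rad(\ell^{\,1}(G)'')$ can have zero square for an infinite group $G$, and he proved that an amenable, just infinite group with this property must be hereditarily just infinite \cite[Theorem 1.3]{W2}. Theorem \ref{C} rules out $\Z$, the simplest hereditarily just infinite group. We do not know whether the radical is non-nilpotent for every infinite amenable group.

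Our arguments depend on having central elements to work with. They therefore say nothing about whether $\ell^{\,1}(F_2)''$ is semisimple, where $F_2$ is the free group of rank two; this problem is recorded as open in \cite[Section 3]{W3}.

\end{document}
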